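\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rema}[thm]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
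\DeclareMathOperator{\im}{Im}

\begin{document}

\title[First cohomologies of regular VOAs]{First cohomologies of regular vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the first cohomology of an arbitrary regular vertex operator algebra $V$ with coefficients in an arbitrary module $W$. Every derivation $V\to W$, whether or not it preserves a grading, is the zero mode of an element of $W$, unique modulo $L(-1)W+\ker L(-1)$. Hence $H^1(V,W)$ consists of zero-mode derivations for every grading of $W$. The algebra need not be simple, self-dual or of CFT type. This proves the conjecture of Huang and Qi for coefficients in modules. We also show that the conjecture is false for general bimodules, already for affine and lattice vertex operator algebras, and we prove a conjugacy theorem that accounts for the counterexamples.
\end{abstract}

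\maketitle

\section{Introduction}

Every derivation from a finite-dimensional semisimple complex algebra to a bimodule is inner. It is natural to look for a similar vanishing theorem in the cohomology theory that Huang \cite{H1} constructed for vertex operator algebras (VOAs hereafter). For a VOA $V$ and a module $W$, the first cohomology $H^1(V,W)$ is the space of grading-preserving derivations $V\to W$ \cite{H2}. It contains the space $Z^1(V,W)$ of zero-mode derivations $v\mapsto w_0v$, where $w\in W$ has weight $1$. The best one can expect is therefore $H^1(V,W)=Z^1(V,W)$.

Huang and Qi \cite{HQ} showed that the corresponding equality for bimodules implies complete reducibility of modules satisfying a convergence condition. They conjectured that the equality holds for all bimodules when all weak $V$-modules are completely reducible (see also \cite{Q1}). We understand this hypothesis as regularity in the sense of \cite{DLM1}.

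Qi \cite{Q1} proved $H^1(V,W)=Z^1(V,W)$ for $\N$-graded modules over three families: simple affine VOAs of positive integral level, Virasoro minimal models, and lattice VOAs. For minimal models with the $L(0)$-grading, he treated lowest weights at least $-3$. He also suggested that arbitrary gradings, and derivations preserving no grading, should behave in the same way. More recently, Han \cite{Ha2} settled the case in which $W=V$, the derivation kills the conformal vector, and $V$ is simple, rational, $C_2$-cofinite and of CFT type. That case goes back to a conjecture of Dong and Griess \cite{DG}. Han's earlier preprint \cite{Ha1} states it without $C_2$-cofiniteness.

In this paper we decide the conjecture of Huang and Qi, both for modules and for bimodules. More precisely, we prove the following.
\begin{enumerate}
\item If $V$ is any regular VOA and $W$ is any weak $V$-module, then $w\mapsto w_0$ induces an isomorphism
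$$W/\big(L(-1)W+\ker L(-1)\big)\simeq \Der(V,W).$$
In particular, $H^1(V,W)=Z^1(V,W)$ for every grading of $W$.
\item For every VOA with nonzero conformal vector, the conjectured equality fails for some $\Z$-graded bimodule. For affine and lattice VOAs it fails for a bimodule that is $\N$-graded by $L(0)$.
\item Two homomorphisms from a regular VOA to a vertex algebra that agree modulo a nilpotent ideal differ by the exponential of a zero mode.
\end{enumerate}

The proof of (1) uses no generators or relations. Complete reducibility disposes of derivations of nonzero degree. For a derivation $F$ of degree zero, we consider two-point functions on a torus with insertions $F(v)$ and a vector of the dual of $W$. A trace computation shows that their integrals along one cycle satisfy certain linear relations. Modular invariance carries these relations to the other cycle. As the torus degenerates, this second cycle becomes an arc on the sphere, and moving an endpoint of the arc produces $w$ with $F=w_0$.

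Several ingredients have predecessors. Lemma \ref{cycle} is a module-valued form of the trace identity in \cite[Section 3]{Ha2}. Han continues by using the transcendence of $E_2$ over the field of modular forms. For general $W$ the two-point functions are multivalued, and we use the degeneration instead. We also use Li's $\Delta$-operators \cite{L2} and regular representations \cite{L4}. Finally, we need duals of modules and the nonvanishing of the vacuum entry of the $S$-matrix. For self-dual $V$ of CFT type these are theorems of Huang \cite{H5,H6}. Without those hypotheses, the existence of duals is a recent result of Wang and Yang \cite{WY}. We include a proof that follows their strategy and uses a theorem of Etingof and Penneys \cite{EP}.

Section 2 contains the definitions, the reduction to degree zero, and a criterion for a derivation to be a zero mode. Section 3 studies the two-point functions. Section 4 proves (1), and Section 5 proves (2) and (3). Section 6 summarizes the consequences for $H^1(V,W)$ and records what is left open.

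\section{Basic definitions and some general facts}

We use the terminology of \cite{FHL} and \cite{LL}. A VOA $V=\coprod_{n\in\Z}V_{(n)}$ may have finitely many nonzero spaces of negative weight. We write $c$ for its central charge, $h_M$ for the lowest $L(0)$-weight of an irreducible module $M$, and $M'$ for the contragredient module. We put $o(v)=v_{\wt v-1}$, extended linearly.

The algebra $V$ is \emph{regular} if every weak $V$-module is a direct sum of irreducible ordinary modules. Except in Section \ref{counter}, $V$ is assumed regular.

\subsection{First cohomology of VOAs}

A \emph{translation operator} on a weak module $W$ is an operator $D$ with $[D,Y_W(v,x)]=\frac d{dx}Y_W(v,x)$. We take $D=L(-1)$ unless another one is named. Put
$$Y_{WV}^W(w,x)v=e^{xD}Y_W(v,-x)w=\sum_{n\in\Z}w_nv\,x^{-n-1},$$
so that
\begin{equation}\label{skew}
w_nv=\sum_{i\ge0}\frac{(-1)^{n+i+1}}{i!}D^iv_{n+i}w .
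\end{equation}
This makes $V\oplus W$ a vertex algebra in which $W$ is a square-zero ideal \cite[Section 4.8]{LL}.

\begin{defn}
A \emph{derivation} is a linear map $F:V\to W$ such that
$$F(u_nv)=u_nF(v)+F(u)_nv\qquad(u,v\in V,\ n\in\Z).$$
The space of derivations is denoted by $\Der(V,W)$. We call $F$ a \emph{zero mode} if $F=w_0$ for some $w\in W$. We say that $F$ has \emph{degree} $k$ if $[L(0),F]=kF$.
\end{defn}

Every $w_0$ is a derivation. Every derivation satisfies $F(\one)=0$ and $FL(-1)=DF$. Applying $F$ to $\omega_0v$ and $\omega_1v$ gives
\begin{equation}\label{Fomega}
F(\omega)_0=(D-L(-1))F,\qquad F(\omega)_1=-[L(0),F].
\end{equation}

By a \emph{grading} of $W$ we mean any decomposition $W=\coprod_{m\in\C}W_{[m]}$ in which $v_n$ has degree $\wt v-n-1$ and $D$ has degree $1$. As in \cite{H2,Q1}, $H^1(V,W)$ is then the space of grading-preserving derivations, and $Z^1(V,W)=\{w_0:w\in W_{[1]}\}$.

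\subsection{Known results}

We use the following facts.

\begin{enumerate}
\item[(K1)] A vector $w$ of a weak module is \emph{vacuum-like}, meaning $v_nw=0$ for all $v\in V$ and $n\ge0$, if and only if $L(-1)w=0$. In that case $v\mapsto v_{-1}w$ is a module map \cite{L1}.

\item[(K2)] $V$ has finitely many irreducible modules \cite{DLM1}. They are $C_n$-cofinite for all $n\ge2$, hence $C_1$-cofinite, and $V$ is finitely generated \cite{L3}. The numbers $c$ and $h_M$ are rational \cite{DLM2}.

\item[(K3)] The ordinary modules form a braided tensor category with product $\boxtimes$ and unit $V$. Products of two intertwining operators converge absolutely for $|z_1|>|z_2|>0$. The associativity isomorphism identifies the product of the universal intertwining operators with their iterate when $|z_1|>|z_2|>|z_1-z_2|>0$. This is \cite[Section 3]{H3}, whose hypotheses follow from regularity and (K2).

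\item[(K4)] There is an operator $\U=\exp\big(\frac12L(1)+\sum_{n\ge2}a_nL(n)\big)$, with universal constants $a_n$, such that every intertwining operator satisfies
\begin{equation}\label{coord}
\U\,\Y(w,z)\,\U^{-1}=\Y(e^{zL(0)}\U w,e^z-1).
\end{equation}
See \cite[Section 1]{H4}, where the variable is rescaled by $2\pi i$.

\item[(K5)] Let $q=e^{2\pi i\tau}$, and let $\wp$ be the Weierstrass function of the lattice $2\pi i(\Z+\Z\tau)$. For irreducible $M$, the function $Z_M(v,\tau)=\tr_Mo(\U v)q^{L(0)-c/24}$ is holomorphic on the upper half plane. It vanishes on all vectors $u_0v$ and $\Res_z\wp(z)Y(u,z)v$. There are constants $S_{MN}$, indexed by irreducible modules, with
$$Z_M(v,-1/\tau)=\tau^{\wt v}\sum_NS_{MN}Z_N(v,\tau).$$
See \cite{Z,DLM2}.

\item[(K6)] Let $U$ be a vertex algebra. Suppose that $\Delta(x):U\to U[x,x^{-1}]$ fixes $\one$ and satisfies
\begin{equation}\label{Delta}
\Delta(x)Y(u,y)=Y(\Delta(x+y)u,y)\Delta(x).
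\end{equation}
For any weak module $M$, the operators $Y_M(\Delta(x)u,x)$ define a weak module $M^\Delta$. Suppose that $\Delta(x)$ is also defined on a module $W$, possibly with nonintegral powers of $x$, and satisfies \eqref{Delta} and $[\Delta(x),L(-1)]=\Delta'(x)$ there. If $\Y$ is an intertwining operator of type $\binom{N}{W\,M}$, then $\Y(\Delta(x)\,\cdot\,,x)$ is one of type $\binom{N^\Delta}{W\,M^\Delta}$. Both statements follow by substitution in the Jacobi identity \cite{L2}.
\end{enumerate}

\subsection{Some general observations}

For an element $a$ of a vertex algebra, put
$$\Lambda_a(x)=\Res_y\log(1+y/x)Y(a,y)=\sum_{k\ge1}\frac{(-1)^{k-1}}{k}a_kx^{-k}.$$
The commutator formula gives
\begin{equation}\label{log}
[\Lambda_a(x),Y(u,y)]=Y\big((\log(1+y/x)a_0+\Lambda_a(x+y))u,\,y\big).
\end{equation}

\begin{prop}\label{kernel}
Let $W$ be a weak module with translation operator $D$. Then $w_0=0$ if and only if $w\in DW+\ker L(-1)$.
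\end{prop}

\begin{proof}
The ``if'' part follows from $(Dw)_0=0$, \eqref{skew} and (K1).

Suppose $w_0=0$. By \eqref{log}, the operator $\Delta(x)=1+\Lambda_w(x)$ on $V\oplus W$ satisfies \eqref{Delta}. As a weak $V$-module, $(V\oplus W)^\Delta$ has the submodule $W$ with quotient $V$. The extension splits, so some vector $\one+w'$ with $w'\in W$ is vacuum-like in it. This means that
$$e^{xD}\Lambda_w(x)v+Y_W(v,x)w'\in W[[x]]\qquad(v\in V).$$
Applying $\frac d{dx}-D$ gives $e^{xD}\Lambda_w'(x)v-Y_W(v,x)Dw'\in W[[x]]$. Since $w_0=0$, the series $-\Lambda_w'(x)v$ is the singular part of $Y_{WV}^W(w,-x)v$. Hence $Y_W(v,x)(w+Dw')\in W[[x]]$, and $w+Dw'$ is vacuum-like.
\end{proof}

\begin{cor}\label{descent}
Let $\mathcal N$ be a weak module with translation operator $D$, and let $W$ be a $D$-stable submodule. If $\psi\in\mathcal N$ and $\psi_0V\subseteq W$, then $\psi_0=w_0$ for some $w\in W$.
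\end{cor}

\begin{proof}
Apply Proposition \ref{kernel} to the image of $\psi$ in $\mathcal N/W$. Vacuum-like vectors of the quotient lift to vacuum-like vectors of $\mathcal N$, by complete reducibility. So $\psi\in W+D\mathcal N+\ker L(-1)$.
\end{proof}

\begin{prop}\label{nonzero}
Let $D=L(-1)$. Every derivation $V\to W$ is a finite sum of homogeneous derivations, and those of nonzero degree are zero modes.
\end{prop}

\begin{proof}
The homogeneous components of a derivation are derivations. All but finitely many vanish on a finite generating set, and hence on $V$.

Let $F$ have degree $k\ne0$. By \eqref{Fomega} and Proposition \ref{kernel}, $F(\omega)=L(-1)w+w'$ with $w'$ vacuum-like. Then $kF=-F(\omega)_1=w_0$.
\end{proof}

\subsection{A criterion for zero modes}\label{crit-sec}

Let $V$ be simple, let $W$ and $X$ be irreducible modules, and let $\Y$ be a nonzero intertwining operator of type $\binom V{W\,X}$. Fix a nonzero $\eta\in V'$ supported on the lowest weight space of $V$, so that $\eta\circ L(-1)=0$. For $w\in W$ and $p\in X$ put
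$$G(w,p;y)=\eta(\Y(w,y)p),\qquad y<0,\quad \arg y=-\pi .$$
For homogeneous $w$ and $p$, this is a multiple of $y^{h_V-\wt w-\wt p}$.

Write $\xi=y+1$ and $\OO=\C[\xi,\xi^{-1},(\xi-1)^{-1}]$. Let $\OO_n$ consist of the elements vanishing to order at least $n$ at both $\xi=0$ and $\xi=\infty$. For $f\in\OO$ put $v\langle f\rangle=\Res_{y=0}f\,Y(v,y)$.

\begin{prop}\label{criterion}
Let $F\in\Der(V,W)$ and $\phi\in X^*$. Suppose that for each $v\in V$ there is $n$ such that
$$\phi(v\langle f\rangle p)=\int_{-1}^{-\infty}f\,G(Fv,p;y)\,dy\qquad(f\in\OO_n,\ p\in X).$$
Then $F$ is a zero mode.
\end{prop}

\begin{proof}
We first embed $W$ in a module of functionals, following \cite{L4}. Let $\mathcal N$ consist of those $\psi\in X^*$ such that, for each $v$, we have $\psi\circ v\langle f\rangle=0$ for all $f\in\OO_n$ once $n$ is large. Equivalently, $\psi(Y(v,y)p)$ is the expansion at $y=0$ of an element of $\OO$ whose pole orders at $y=-1$ and $y=\infty$ are bounded independently of $p$.

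Define $(Y(v,x)\psi)(p)$ by re-expanding this function at $y=-1+x$. By the residue theorem,
$$v_k\psi=-\psi\circ v\langle f_k\rangle,$$
where $f_k\in\OO$ agrees with $(y+1)^k$ to high order at $y=-1$ and vanishes to high order at $\infty$. The commutator formula shows that $v_k\psi\in\mathcal N$.

By locality and the bounds on the poles, $\psi(Y(u,y_1)Y(v,y_2)p)$ becomes a Laurent polynomial after multiplication by powers of $y_1-y_2$, $y_1+1$ and $y_2+1$. So the two products and the iterate of $Y(u,y_1)$ and $Y(v,y_2)$ give expansions of one rational function. Re-expanding it at $y_1=y_2=-1$ proves the Jacobi identity on $\mathcal N$. Thus $\mathcal N$ is a weak module.

Define $D\psi=-\psi\circ L(-1)$ on $X^*$. Since $[L(-1),v\langle f\rangle]=-v\langle f'\rangle$, this restricts to a translation operator on $\mathcal N$. Put $\iota(w)=G(w,\cdot\,;-1)$. The Jacobi identity for $\Y$ shows that $\iota:W\to\mathcal N$ is a module map. It is nonzero because the coefficients of $\Y$ span $V$, so it is injective. From $\eta\circ L(-1)=0$ we get
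$$G(w,L(-1)p;y)=-G(L(-1)w,p;y)=-\partial_yG(w,p;y).$$
In particular $D\iota=\iota L(-1)$.

Now fix $v$. For $f$ regular at $y=-1$ and vanishing to high order at $\infty$, put
$$\beta(f)=\phi\circ v\langle f\rangle-\int_{-1}^{-\infty}f\,G(Fv,\cdot\,;y)\,dy\ \in X^*.$$
By hypothesis, $\beta(f)$ depends only on a finite jet of $f$ at $y=-1$. Let $\psi=\phi\circ L(-1)$. Integration by parts gives
$$\psi\circ v\langle f\rangle=\phi\circ v\langle f\rangle L(-1)-\phi\circ v\langle f'\rangle=-D\beta(f)-\beta(f')+f|_{y=-1}\,\iota(Fv).$$
It follows that $\psi\in\mathcal N$. With $\beta_k=\beta(f_k)$ for $k\ge0$ and $\beta_{-1}=0$, it also follows that
$$v_k\psi=D\beta_k+k\beta_{k-1}-\delta_{k,0}\,\iota(Fv)\qquad(k\ge0).$$
As $\beta_k=0$ for large $k$, the sum in \eqref{skew} telescopes:
$$\psi_0v=\sum_{k\ge0}\frac{(-1)^{k+1}}{k!}D^kv_k\psi=\iota(Fv).$$
The functional $\psi$ does not depend on $v$, so Corollary \ref{descent} finishes the proof.
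\end{proof}

\section{Two-point functions on the torus}

In this section $V$ is simple, and $W$, $X$ and $\Y$ are as in Section \ref{crit-sec}.

\subsection{Matrix coefficients}

For a Laurent series $f(z)$, put $v[f]=\Res_zf(z)Y(v,z)$ and $f^{[j]}=\partial_z^jf/j!$. The commutator formula reads
\begin{equation}\label{comm}
u[f]\,\Y(w,z)=\Y(w,z)\,u[f]+\sum_{j\ge0}f^{[j]}(z)\,\Y(u_jw,z).
\end{equation}
We regard $\OO$ as a subring of $\C((z))$ by setting $\xi=e^z$. Note that $\partial_z=\xi\partial_\xi$ does not decrease orders of vanishing at $\xi=0$ or $\xi=\infty$.

For any intertwining operator $\B$, including a module action, write
$$\B\{w,z\}=\B(e^{zL(0)}\U w,e^z)=\sum_nw\{n\}e^{-nz}.$$
The mode $w\{n\}$ lowers weights by $n$, and $(L(-1)w)\{n\}=-nw\{n\}$. Suppose $f\in\OO$ has the expansions $\sum f_n^0\xi^n$ at $0$ and $\sum f_n^\infty\xi^n$ at $\infty$. By \eqref{coord}, the Jacobi identity becomes
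\begin{equation}\label{jacobi}
\B\{v[f]w,0\}=\sum_{n\in\Z}\big(f_n^\infty\,v\{n\}\B\{w,0\}-f_n^0\,\B\{w,0\}v\{n\}\big).
\end{equation}
Taking $f=\xi^n$ and using \eqref{skew}, we get
\begin{equation}\label{zero-comm}
[w\{0\},v\{n\}]=(w_0v)\{n\}.
\end{equation}

Let $\mathcal V_{WM}^N$ be the space of intertwining operators of type $\binom N{W\,M}$, and put
$$\M(W)=\bigoplus_{M,N\text{ irreducible}}\mathcal V_{WM}^N\otimes N'\otimes M .$$
We map $\M(W)$ to $W^*$ by sending $\B\otimes n'\otimes m$ to $w\mapsto\langle n',\B\{w,0\}m\rangle$. The next lemma is part of the Peter--Weyl theorem of \cite{L4}.

\begin{lemma}\label{PW}
The map $\M(W)\to W^*$ is injective. Identify $\M(W)$ with its image.
\begin{enumerate}
\item For $\lambda\in\M(W)$ there is $n$ such that $\lambda\circ v[f]=0$ for all $v\in V$ and $f\in\OO_n$.
\item $\M(W)$ is stable under the maps $\lambda\mapsto\lambda\circ v[f]$, $f\in\OO$. Every stable subspace has the form $\bigoplus\mathcal K_{MN}\otimes N'\otimes M$ with $\mathcal K_{MN}\subseteq\mathcal V_{WM}^N$.
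\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{jacobi}, composition with $v[f]$ lifts to the direct sum, as the transpose of $\sum f_n^\infty v\{n\}$ on $N'$ minus $\sum f_n^0v\{n\}$ on $M$. On a given element only finite jets of $f$ at $0$ and $\infty$ matter, and their lengths do not depend on $v$. This gives (1).

These jets can be prescribed independently. So a subspace stable under the lifted operators is stable under the modes acting on $N'$ and on $M$ separately. By the density theorem it has the form in (2). The kernel of $\M(W)\to W^*$ is such a subspace. An intertwining operator with zero matrix coefficients is zero, so the kernel is zero.
\end{proof}

In particular $\M(V)=\bigoplus_MM'\otimes M$. It contains the functionals $\lambda_{M,r}(v)=\tr_{M_{(r)}}v\{0\}$. Hence the $Z_M$ are linearly independent and the matrix $S$ is invertible.

\subsection{Convergence and estimates}

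Let $R=\C[E_4,E_6]$ be the graded ring of modular forms. Let $\RR=R[\wp,\wp']$, where $\wp$ and $\wp'$ have weights $2$ and $3$. It is spanned over $R$ by $1$, $\wp$ and the derivatives of $\wp$. For $\lambda\in\M(V)$ and irreducible $M$, define
$$H_\lambda(w,p;z)=\lambda(\Y(w,z)p),\qquad H_M(w,p;z,\tau)=Z_M(\Y(w,z)p,\tau)=\sum_rH_{\lambda_{M,r}}q^{r-c/24}.$$
Near $z=0$ we use the branch $-3\pi/2<\arg z<\pi/2$. Put
$$\Omega=\{(z,q): |q|<e^{-|\re z|},\ z\notin i[0,\infty)\cup i(-\infty,-2\pi]\},\qquad\Gamma=\R-\pi i .$$
The domain $\Omega$ is contractible, and the elements of $\RR$ are holomorphic on it. We orient $\Gamma$ from left to right.

The following lemma uses the method of differential equations of \cite{Z,H4}.

\begin{lemma}\label{estimate}
The series $\hat H=q^{c/24-h_M}H_M(w,p)$ converges for small $z\ne0$ and extends holomorphically to $\Omega$. Write $\hat H=\sum_{n\ge0}\hat H_n(z)q^n$. There is $\kappa$, independent of $w$ and $p$, such that for $m\in\N$, $z\in\Gamma$ and $|q|\le\frac14e^{-|\re z|}$,
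$$|\hat H_m(z)|\le Ce^{(\kappa+m)|\re z|},\qquad\Big|\hat H-\sum_{n<m}\hat H_nq^n\Big|\le C|q|^me^{(\kappa+m)|\re z|}.$$
Here $C$ depends on $w$, $p$ and $m$.
\end{lemma}

\begin{proof}
Let $\Y^t(p,z)w=e^{zL(-1)}\Y(w,e^{-\pi i}z)p$. As $Z_M\circ L(-1)=0$, we have
\begin{equation}\label{transpose}
H_M(w,p;z,\tau)=Z_M(\Y^t(p,e^{\pi i}z)w,\tau).
\end{equation}
Extend $H_M$ linearly over $\RR$ to $\RR\otimes W\otimes X$. By (K5) and \eqref{comm}, applied to $\Y$ and to $\Y^t$, it kills the elements
$$w\otimes u[\wp]p+\sum_j\wp^{[j]}\,u_jw\otimes p,\qquad u[\wp]w\otimes p+\sum_j(-1)^j\wp^{[j]}\,w\otimes u_jp .$$
Let $\mathcal Q$ be the quotient by their $\RR$-span. It is graded by total weight and bounded below. Modulo the elements of positive weight in $\RR$, it becomes $W/C_2(W)\otimes X/C_2(X)$. So $\mathcal Q$ is finitely generated over the Noetherian ring $\RR$.

For homogeneous $w$ and $p$, the submodule generated by the $L(-1)^kw\otimes p$ is finitely generated. Since $H_M(L(-1)w,p)=\partial_zH_M(w,p)$, we obtain an equation
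$$\partial_z^d\hat H+\sum_{k=1}^db_k\,\partial_z^{d-k}\hat H=0,\qquad b_k\in\RR\text{ of weight }k.$$
The function $z^kb_k$ is regular at $z=0$, with value independent of $q$. So $z=0$ is a regular singular point with constant indicial polynomial. The coefficients of the formal solution $\hat H$ are holomorphic for $|q|<1$. It therefore converges, locally uniformly in $q$, and the equation continues it to $\Omega$.

Choose finitely many generators $w^i\otimes p^i$ of $\mathcal Q$. The corresponding functions satisfy a first-order linear system in $z$ with coefficients in $\RR$. The formula
\begin{equation}\label{wp}
\wp=\sum_{k\in\Z}\frac{q^k\xi}{(1-q^k\xi)^2}+\frac1{12}-2\sum_{k\ge1}\frac{q^k}{(1-q^k)^2}
\end{equation}
shows that each element of $\RR$ is bounded on the set where $z\in\Gamma$ and $|q|\le\frac12e^{-|\re z|}$. By Gronwall's inequality, starting from $z=-\pi i$, these functions are $O(e^{\kappa|\re z|})$ on that set for some $\kappa$. Every $\hat H$ is an $\RR$-linear combination of them, so it obeys a bound with the same $\kappa$. Cauchy's estimates in $q$ give both inequalities.
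\end{proof}

From now on $\tau$ is purely imaginary, and $q=e^{-\ell}$ with $\ell>0$. For homogeneous $w$ and $p$, (K5) gives
\begin{equation}\label{S}
H_M(w,p;z/\tau,-1/\tau)=\tau^{\wt w+\wt p}\sum_NS_{MN}H_N(w,p;z,\tau).
\end{equation}
This holds first for small $z$ in the lower half plane, and then by continuation on the rectangle $|\re z|<\ell$, $-2\pi<\im z<0$.

\subsection{Two expansions and the vacuum entry of $S$}

Let $\B_M$ and $\A'_M$ be the universal intertwining operators of types $\binom{W\boxtimes M}{W\ M}$ and $\binom{X\boxtimes M}{X\ M}$. Apply \eqref{coord} and (K3) to the iterates of $Y_M$ with $\Y^t$ and with $\Y$, and use \eqref{transpose}. We obtain intertwining operators $\A_M$ and $\B_M'$ such that
\begin{align}
H_M&=\tr_M\A_M\{p,0\}\B_M\{w,z\}q^{L(0)-c/24}&&(-\ell<\re z<0),\label{left}\\
H_M&=\tr_M\B'_M\{w,z\}\A'_M\{p,0\}q^{L(0)-c/24}&&(0<\re z<\ell).\label{right}
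\end{align}
If $e:W\boxtimes X\to V$ is the morphism defined by $\Y$, then $\B'_M$ corresponds to
\begin{equation}\label{zigzag}
W\boxtimes(X\boxtimes M)\simeq(W\boxtimes X)\boxtimes M\xrightarrow{\,e\boxtimes1\,}M.
\end{equation}

Initially \eqref{left} and \eqref{right} hold for each power of $q$ separately. Let $d$ be a common denominator of all weights. On each half of $\Omega$, the function $\hat H$ is then holomorphic in $(e^{z/d},q)$ on a Reinhardt domain, and the double series is its Laurent expansion. So both double series converge absolutely.

The next argument is the comparison of two cycles that underlies the Verlinde formula (cf. \cite{H5}).

\begin{prop}\label{Svv}
If every irreducible module has a dual in the tensor category, then $S_{VV}\ne0$.
\end{prop}

\begin{proof}
Choose $W$ with $S_{VW}\ne0$. Let $X$ be its dual, which is irreducible, and let $\Y$ correspond to the evaluation $e:W\boxtimes X\to V$.

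Since $W\boxtimes V=W$, formula \eqref{left} gives $H_V(z+2\pi i)=\theta H_V(z)$ for $\re z<0$, where $\theta=e^{2\pi ih_W}$. By \eqref{S}, the function $\tilde H=\sum_MS_{VM}H_M$ satisfies
$$\tilde H(z-\ell)=\theta\tilde H(z)\qquad(0<\re z<\ell).$$
Expand the two sides by \eqref{left} and \eqref{right}, and compare the coefficients of $e^{(s-r)z}q^{s-c/24}$. With $\pi_s$ the projection to weight $s$, we get
$$\sum_MS_{VM}\tr_{M_{(r)}}\A_M\{p,0\}\pi_s\B_M\{w,0\}=\theta\sum_NS_{VN}\tr_{N_{(s)}}\B'_N\{w,0\}\pi_r\A'_N\{p,0\}.$$
This is an identity in $\M(W)\otimes\M(X)$.

Take $r=0$ and $s=h_W$. By Lemma \ref{PW}, we may compare the components whose first factor lies in $\mathcal V_{WV}^W\otimes W'\otimes V$. On the left we get a multiple of $S_{VV}$. On the right only $N=W$ and the copies of $V$ in $X\boxtimes W$ contribute. The components of $\A_W'$ in these copies are linearly independent, by universality. By \eqref{zigzag} and the duality axiom, $\B'_W$ is nonzero on the image of the coevaluation $V\to X\boxtimes W$. So the component on the right is nonzero, and $S_{VV}\ne0$.
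\end{proof}

\section{First cohomologies of regular VOAs}

In this section we prove that all derivations are zero modes. Until Section \ref{general}, $V$ is simple. In Sections \ref{cycle-sec}--\ref{degen-sec} we keep $W$, $X$ and $\Y$ as above. We fix a nonzero derivation $F:V\to W$ of degree zero, so that $W$ has integral weights.

By \eqref{coord}, $F^\U=\U^{-1}F\U$ is also a derivation. Its component of degree zero is $F$. So by Proposition \ref{nonzero},
\begin{equation}\label{FU}
F^\U=F+j_0\quad\text{for some }j\in W.
\end{equation}

\subsection{Integrals along the first cycle}\label{cycle-sec}

Consider the $R$-linear map
$$\rho:\RR\otimes V\otimes X\to R\otimes X,\qquad f\otimes v\otimes p\mapsto v[f]p.$$
It is homogeneous for the total weight, so its kernel is graded. Its cokernel is finitely generated over $R$, because $X$ is $C_2$-cofinite and $v[\wp]\equiv v_{-2}$ modulo $E_4$ and $E_6$.

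\begin{lemma}\label{cycle}
Let $M$ be irreducible, and suppose that $M=V$ or $W=V$. Let $A$ be a vertical segment of length $2\pi$ in the strip $-\ell<\re z<0$. Then the map
$$f\otimes v\otimes p\mapsto\int_Af\,H_M(Fv,p)\,dz$$
vanishes on $\ker\rho$.
\end{lemma}

\begin{proof}
There is a weight-preserving map $Q_0:M\to W\boxtimes M$ with $[Q_0,Y(v,x)]=\B_M(Fv,x)$. If $M=V$, then $\B_M=Y_{WV}^W$ and we take $Q_0=F$. If $W=V$, then $\B_M=Y_M$, and $Y_M(v+\varepsilon Fv,x)$ makes $M[\varepsilon]/(\varepsilon^2)$ an extension of $M$ by $M$. A splitting has the form $1+\varepsilon Q_1$, and we take $Q_0$ to be the weight-preserving part of $Q_1$.

In both cases $[Q_0,v\{n\}]=(F^\U v)\{n\}$. By \eqref{zero-comm} and \eqref{FU}, the operator $Q=Q_0-j\{0\}$ satisfies
$$[Q,v\{n\}]=(Fv)\{n\}.$$

Write $p\{n\}$ for the modes of $\A_M$, and $\mathrm{Tr}(T)$ for the formal series $\tr_MTq^{L(0)-c/24}$. For $f\in\RR$, each coefficient of the $q$-expansion lies in $\OO$. Expanding these coefficients at $0$ and $\infty$ defines $f_n^0,f_n^\infty\in\C[[q]]$. Ellipticity gives $f_n^\infty=q^nf_n^0$. By \eqref{jacobi} and cyclicity of the trace,
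\begin{align*}
\mathrm{Tr}\big((v[f]p)\{0\}Q\big)&=\sum_n\Big(f_n^\infty\,\mathrm{Tr}(v\{n\}p\{-n\}Q)-f_n^0\,\mathrm{Tr}(p\{-n\}v\{n\}Q)\Big)\\
&=\sum_nf_n^0\,\mathrm{Tr}\big(p\{-n\}[Q,v\{n\}]\big)\\
&=\sum_nf_n^0\,\mathrm{Tr}\big(p\{-n\}(Fv)\{n\}\big).
\end{align*}
Each power of $q$ receives finitely many terms. Indeed, $f_n^0$ is divisible by $q^{-n}$ for $n<0$, and for large $n$ the modes $v\{n\}$ and $(Fv)\{n\}$ kill any given weight space.

By \eqref{left}, the last sum is the constant Fourier coefficient of $fH_M(Fv,p)$ in the strip. Up to the factor $2\pi i$, this is the integral over $A$. The first expression depends only on $\rho(f\otimes v\otimes p)$.
\end{proof}

\subsection{Liftable functionals}

\begin{defn}\label{liftable}
A functional $\lambda\in\M(V)$ is \emph{liftable} for a derivation $F$ if the following hold.
\begin{enumerate}
\item Each $H_\lambda(w,p)$ converges near $0$, continues analytically to $-2\pi<\im z<0$, and is $O(e^{\kappa|\re z|})$ on $\Gamma$ for some $\kappa$ independent of $w$ and $p$.
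\item There are $\phi\in X^*$ and $n>\kappa$ such that
$$\phi(v[f]p)=\int_\Gamma f\,H_\lambda(Fv,p)\,dz\qquad(v\in V,\ p\in X,\ f\in\OO_n).$$
\end{enumerate}
\end{defn}

\begin{lemma}\label{stable}
The liftable functionals form a subspace of $\M(V)$ that is a sum of some of the summands $M'\otimes M$. This subspace does not change when a zero mode is added to $F$.
\end{lemma}

\begin{proof}
They clearly form a subspace. Let $\lambda$ be liftable and let $g\in\OO$. For $f\in\OO_n$, with $n$ large in terms of $\lambda$ and $g$ only, we claim that
\begin{equation}\label{parts}
\sum_{k\ge0}\int_\Gamma fg^{[k]}H_\lambda(w_kv,p)\,dz=-\sum_{m\ge0}\int_\Gamma gf^{[m]}H_\lambda(v_mw,p)\,dz=\int_\Gamma gH_\lambda(w,v[f]p)\,dz.
\end{equation}
For the first equality, insert \eqref{skew}, integrate by parts, and use
$$\sum_{i+k=m}(-1)^k(fg^{[k]})^{[i]}=gf^{[m]}.$$
There are no boundary terms, because $f$ decays rapidly. The second equality follows from \eqref{comm}, since $\lambda\circ v[f]=0$.

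Let $I$ be any linear extension of $\int_\Gamma dz$ to all functions on $\Gamma$. By \eqref{parts} with $g=1$, the functional $p\mapsto\phi(p)+I(H_\lambda(w,p))$ shows that $\lambda$ is liftable for $F+w_0$. This proves the second assertion.

By Lemma \ref{PW}, it remains to show that $\lambda'=\lambda\circ u[g]$ is liftable. By \eqref{comm},
$$H_{\lambda'}(w,p)=H_\lambda(w,u[g]p)+\sum_kg^{[k]}H_\lambda(u_kw,p),$$
which gives condition (1). Put $\phi'(p)=\phi(u[g]p)-I(gH_\lambda(Fu,p))$. For $f\in\OO_n$ with $n$ large,
\begin{align*}
\phi'(v[f]p)&=\phi(v[f]u[g]p)+\sum_k\phi\big((u_kv)[fg^{[k]}]p\big)-\int_\Gamma gH_\lambda(Fu,v[f]p)\,dz\\
&=\int_\Gamma fH_{\lambda'}(Fv,p)\,dz+\sum_k\int_\Gamma fg^{[k]}H_\lambda((Fu)_kv,p)\,dz-\int_\Gamma gH_\lambda(Fu,v[f]p)\,dz.
\end{align*}
The last two terms cancel by \eqref{parts}.
\end{proof}

\subsection{Degeneration of the second cycle}\label{degen-sec}

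\begin{prop}\label{key}
Suppose there is an irreducible module $M$ such that $S_{MV}\ne0$, and such that $M=V$ or $W=V$. Then $F$ is a zero mode.
\end{prop}

\begin{proof}
Put $\lambda_r=\sum_NS_{MN}\lambda_{N,r}$ and
$$\tilde H=\sum_NS_{MN}H_N=\sum_rH_{\lambda_r}q^{r-c/24}.$$
Let $B=\{z\in\Gamma:|\re z|\le\ell/2\}$, and define
$$\Psi(f\otimes v\otimes p)=\int_Bf\,\tilde H(Fv,p)\,dz.$$
The map $z\mapsto z/\tau$ takes $B$ to a segment as in Lemma \ref{cycle} for the modulus $-1/\tau$. If $f\in\RR$ has weight $k$, then $f(z/\tau,-1/\tau)=\tau^kf(z,\tau)$. Since $F$ has degree zero and $\ker\rho$ is graded, \eqref{S} and Lemma \ref{cycle} show that $\Psi$ vanishes on $\ker\rho$.

\emph{Step 1: a functional depending on $q$.} Let $\mathcal F$ be the space of germs at $q=0^+$ of functions bounded by some power of $q^{-1}$. By Lemma \ref{estimate}, the values of $\Psi$ are $O(q^{-b})$ for one fixed $b$. The space $\mathcal F$ is a vector space over the fraction field of $R$, hence an injective $R$-module. So there is an $R$-linear map $\Phi:R\otimes X\to\mathcal F$ with $\Phi\circ\rho=\Psi$.

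The cokernel of $\rho$ is finitely generated. After increasing $b$, we therefore have $\Phi(p)=O(q^{-b})$ for every $p\in X$. We may also assume that $\int_B|\tilde H(w,p)|\,|dz|=O(q^{-b})$ for all $w$ and $p$.

\emph{Step 2: the limit $q\to0$.} Let $f\in\OO_n$ with $n\ge1$, and put $\bar f=\sum_{k\in\Z}f(q^k\xi)$. The function $f$ is a linear combination of $\xi/(1-\xi)^2$ and its $z$-derivatives. By \eqref{wp}, $\bar f$ is the sum of an element of $\RR$ and a function of $q$ alone. Extending $\Phi$ linearly over convergent power series in $q$, we get
$$\Phi(v[\bar f]p)=\int_B\bar f\,\tilde H(Fv,p)\,dz.$$
Near $z=0$, the difference $\bar f-f$ is holomorphic and $O(q^n)$. On $B$ it is $O(q^{n/2})$. Hence
$$\Phi(v[f]p)=\int_Bf\,\tilde H(Fv,p)\,dz+O(q^{n/2-b}).$$

By Lemma \ref{estimate} there are $\kappa'$ and $\delta>0$, independent of the insertions, with the following properties. For $r\le0$ we have $H_{\lambda_r}=O(e^{\kappa'|\re z|})$ on $\Gamma$. On $B$ we have
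$$\tilde H-\sum_{r\le0}H_{\lambda_r}q^{r-c/24}=O\big(q^{\delta-c/24}e^{\kappa'|\re z|}\big).$$
Also $f=O(e^{-n|\re z|})$ on $\Gamma$. For $n>\kappa'$, the integral of $fH_{\lambda_r}$ over $\Gamma\setminus B$ is thus $O(q^{(n-\kappa')/2})$. So there is one $n$ such that, for all $v$, $p$ and $f\in\OO_n$,
$$\Phi(v[f]p)=\sum_{r\le0}q^{r-c/24}\int_\Gamma f\,H_{\lambda_r}(Fv,p)\,dz+o(q^{-c/24}).$$

Choose a $\C$-linear map $\sigma:\mathcal F\to\C$ with $\sigma(q^{-c/24})=1$ that kills $q^{r-c/24}$ for $r<0$ and kills all germs that are $o(q^{-c/24})$. The functional $\sigma\circ\Phi$ shows that $\lambda_0$ is liftable.

\emph{Step 3: the vacuum summand.} The component of $\lambda_0$ in $V'\otimes V$ is $S_{MV}\lambda_{V,0}\ne0$. By Lemma \ref{stable} and \eqref{FU}, every element of $V'\otimes V$ is liftable for $F^\U$. Take $\lambda=\eta\otimes\one$, with $\eta$ as in Section \ref{crit-sec}. As a functional on $V$, this is $\eta\circ\U$.

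Let $\phi$ be as in Definition \ref{liftable} for $\lambda$ and $F^\U$. For homogeneous $v$, formula \eqref{coord} gives
$$\U\,(\U^{-1}v)[f]\,\U^{-1}=v\langle\xi^{\wt v-1}f\rangle,\qquad H_\lambda(F^\U\U^{-1}v,\U^{-1}p;z)=\xi^{\wt v}G(Fv,p;\xi-1).$$
The substitution $y=e^z-1$ takes $\Gamma$ to the ray from $-1$ to $-\infty$, with $\arg y=-\pi$ and $dz=dy/\xi$. So $\phi\circ\U^{-1}$ satisfies the hypothesis of Proposition \ref{criterion}.
\end{proof}

\begin{cor}\label{adjoint}
Every derivation $V\to V$ of degree zero equals $a_0$ for some $a\in V_{(1)}$.
\end{cor}

\begin{proof}
Take $W=X=V$ and $\Y=Y$. Since $S$ is invertible, some $S_{MV}$ is nonzero.
\end{proof}

\subsection{Duals of irreducible modules}

To apply Proposition \ref{key} to other modules, we need $X$ and $\Y$. If $V\simeq V'$, we can take $X=W'$. The following general statement is due to Wang and Yang \cite{WY}. The functional $\chi$, the correction of $\omega$ by a vector of weight one, and the comparison of two inversions all appear in their work. We obtain the correcting vector from Corollary \ref{adjoint}.

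\begin{prop}\label{dual}
Every irreducible module $W$ has a dual in the tensor category.
\end{prop}

\begin{proof}
We use \cite[Theorem 1.1]{EP}. In a semisimple braided category with simple unit and finite-dimensional morphism spaces, it says that a simple object $W$ has a dual if the unit is a summand of some $W\boxtimes X$ and $\dim\operatorname{End}(W^{\boxtimes n})<n!$ for some $n$. The growth condition holds here because there are finitely many irreducible modules. So it suffices to find a nonzero intertwining operator of some type $\binom V{W\,X}$.

\emph{Step 1: a functional on $V_{(0)}$.} For $y\in V_{\le0}=\coprod_{n\le0}V_{(n)}$ put
$$\chi(y)=\tr_{V_{(0)}}o(y)/\dim V_{(0)},$$
and let $\chi$ vanish in positive weights. Then $\chi(\one)=1$.

Let $T$ be a weight-preserving operator on an irreducible module, and suppose that $[T,v\{n\}]=(\gamma v)\{n\}$ for a locally nilpotent map $\gamma:V\to V$. The generalized eigenspaces of $T$ are submodules, so $T$ has a single eigenvalue. By \eqref{zero-comm}, this applies in two cases.
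\begin{enumerate}
\item[(a)] $T=a\{0\}$ on any irreducible module, where $a_0$ is locally nilpotent on $V$.
\item[(b)] $T=\delta+o(y)$ on $V$, where $y\in V_{\le0}$ and $\delta$ is a locally nilpotent derivation of degree zero. Here $\gamma=\U^{-1}\delta\U+(\U^{-1}y)_0$, and $\gamma-\delta$ lowers weights. Taking the trace on $V_{(0)}$ shows that the eigenvalue is $\chi(y)$.
\end{enumerate}

In case (a), let $a$ have weight $k\ne0$, and let $e_M$ be the eigenvalue on $M$. Then $Z_M(a)=e_MZ_M(\one)$, and (K5) gives
$$e_V\sum_NS_{VN}Z_N(\one,\tau)=\tau^k\sum_NS_{VN}e_NZ_N(\one,\tau).$$
Both sums are periodic in $\tau$, and the first is nonzero. So $e_V=0$, and $\tr_{V_{(0)}}o(\U a)=0$. Every $a$ of negative weight qualifies, and $\U$ is bijective on the span of such vectors. Hence $\chi$ is supported on $V_{(0)}$. Taking $k=1$ then gives
\begin{equation}\label{nil}
\chi(L(1)a)=0\quad\text{if }a\in V_{(1)}\text{ and }a_0\text{ is locally nilpotent}.
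\end{equation}

\emph{Step 2: the correcting vector.} The derivations of $V$ of degree zero form a finite-dimensional Lie algebra that contains the semisimple and nilpotent parts of its elements. Let $\mathfrak t$ be a maximal subspace of commuting semisimple derivations of degree zero. Write $V=\bigoplus_\alpha V^\alpha$ for its weight decomposition, and let $P\subset\mathfrak t^*$ be the finitely generated group generated by the weights. Each homomorphism $P\to\C$ defines a semisimple derivation, so $\mathfrak t=\Hom(P,\C)$.

Put $\mathfrak c=V^0\cap V_{(1)}$. For $b\in\mathfrak c$, the semisimple part of $b_0$ lies in $\mathfrak t$. This defines a linear map $\mathfrak c\to\mathfrak t$, by which we regard $\mathfrak t^*$ as a subspace of $\mathfrak c^*$. Indeed, by Corollary \ref{adjoint}, each element of $\mathfrak t$ equals $b_0$ for some $b\in\mathfrak c$. Choose a lattice $K\subset\mathfrak c$ that is mapped isomorphically onto $\Hom(P,\Z)$ by $k\mapsto k_0$.

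Let $\omega^0$ be the component of $\omega$ in $V^0$. Since $L(-1)$ and $L(0)$ commute with $\mathfrak t$, the modes $(\omega-\omega^0)_0$ and $(\omega-\omega^0)_1$ vanish on $V$. Two applications of Proposition \ref{kernel} give $\omega-\omega^0\in L(-1)^2V$. Hence $\omega^0_0=L(-1)$ and $\omega^0_1=L(0)$ on every module.

For $k\in K$ we have $k_0k=0$. By \eqref{log}, $\Delta_k(x)=x^{k_0}\exp\Lambda_k(x)$ satisfies \eqref{Delta}, and $\Delta_{mk}=\Delta_k^m$. Twisting by $\Delta_k$ permutes the finitely many irreducible modules. After replacing $k$ by a positive multiple, we may assume $V^{\Delta_k}\simeq V$.

On $V^{\Delta_k}$, the modes $b_0$ (for $b\in\mathfrak c$) and $\omega^0_1$ act as
$$b_0+o(y_b)\qquad\text{and}\qquad L(0)+k_0+o(y').$$
Here $y_b,y'\in V^0\cap V_{\le0}$, and the weight-zero component of $y_b$ is $k_1b$. For the second formula we used $k_1\omega^0\equiv k$ modulo $L(-1)V$. Define $k^\vee\in\mathfrak c^*$ by $k^\vee(b)=\chi(k_1b)$. By (b), the set of joint eigenvalues $\{(n,\alpha):V^\alpha\cap V_{(n)}\ne0\}$ is mapped onto itself by
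$$(n,\alpha)\mapsto\big(n+\alpha(k)+\chi(y'),\ \alpha+k^\vee\big).$$
Taking $\alpha=0$ shows that $k^\vee\in P$. If $k^\vee=0$, the least $n$ for each $\alpha$ is preserved. Then $\alpha(k)+\chi(y')=0$ for all weights $\alpha$, including $\alpha=0$, and so $k=0$.

Comparing ranks, we see that $k\mapsto k^\vee$ maps the complex span of $K$ isomorphically onto $\mathfrak t^*$. By \eqref{nil}, the functional $b\mapsto\chi(L(1)b)$ on $\mathfrak c$ lies in $\mathfrak t^*$. So there is $h\in\mathfrak c$ with $h_0\in\mathfrak t$ and
$$\chi(L(1)b)=2\chi(h_1b)\qquad(b\in\mathfrak c).$$

\emph{Step 3: twisting the contragredient.} Put $\nu=\omega^0+L(-1)h$. On every module, the operators
$$\nu_0=L(-1),\qquad\nu_1=L(0)-h_0,\qquad\nu_2=\omega^0_2-2h_1$$
satisfy the same commutation relations as $L(-1),L(0),L(1)$, both with each other and with vertex operators. Since $\chi$ vanishes on $V^\alpha$ for $\alpha\ne0$, the choice of $h$ gives $\chi\circ\nu_2=0$.

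We claim that $2h_0$ has integral eigenvalues on $V$. Let $\alpha$ be a weight. By simplicity there are homogeneous $u\in V^{-\alpha}$ and $v\in V^\alpha$ with $\chi(Y(u,y)v)\ne0$. Choose them with $\wt u+\wt v$ minimal. The terms containing $\nu_2u$ or $\nu_2v$ then drop out, and
$$0=\chi(\nu_2Y(u,y)v)=\big(2y(\wt u+\alpha(h))+y^2\partial_y\big)\chi(Y(u,y)v).$$
Since $\chi(Y(u,y)v)$ is a multiple of $y^{-\wt u-\wt v}$, we get $2\alpha(h)=\wt v-\wt u\in\Z$.

The operator $h_0$ is semisimple on $W$, because $W$ is generated by one of its eigenvectors. On $V$ and on $W$ define the invertible operator
$$\Delta(x)=e^{L(1)/x}e^{-\nu_2/x}x^{2h_0}.$$
Recall from \cite[Section 5.2]{FHL} the formulas
\begin{align*}
e^{sL(1)}Y(u,y)e^{-sL(1)}&=Y\big(e^{s(1-sy)L(1)}(1-sy)^{-2L(0)}u,\ y/(1-sy)\big),\\
e^{sL(1)}L(-1)e^{-sL(1)}&=L(-1)+2sL(0)+s^2L(1).
\end{align*}
They hold equally with $\nu_2,\nu_1$ in place of $L(1),L(0)$. Applying them with $s=-1/x$ for $\nu_2$ and $s=1/x$ for $L(1)$ gives \eqref{Delta} and $[\Delta(x),L(-1)]=\Delta'(x)$.

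In the irreducible module $(V')^\Delta$, for homogeneous $v$ we have
$$\langle Y(v,x)\chi,u\rangle=(-1)^{\wt v}\chi(T(x)u),\qquad T(x)=Y(e^{x\nu_2}x^{-2\nu_1}v,x^{-1}).$$
The commutator formula gives $T'(x)=[T(x),\nu_2]$, so $\frac d{dx}\chi(T(x)u)=\chi(T(x)\nu_2u)$. As $\nu_2$ is locally nilpotent, $\chi(T(x)u)$ is a polynomial in $x$. Thus $\chi$ is vacuum-like, and $(V')^\Delta\simeq V$.

The adjoint of $Y_{WV}^W$ is a nonzero intertwining operator of type $\binom{V'}{W\,W'}$. By (K6) it yields a nonzero one of type $\binom V{W\,(W')^\Delta}$. The weak module $(W')^\Delta$ is irreducible, hence ordinary.
\end{proof}

\subsection{Arbitrary modules}\label{general}

\begin{thm}\label{main}
Let $V$ be a regular VOA, and let $W$ be a weak $V$-module with any translation operator $D$. Then $w\mapsto w_0$ induces an isomorphism
$$W/\big(DW+\ker L(-1)\big)\simeq\Der(V,W).$$
\end{thm}

\begin{proof}
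By Proposition \ref{kernel}, it suffices to show that every derivation $F$ is a zero mode.

First let $D=L(-1)$. Since $V$ is finitely generated, $F(V)$ lies in finitely many irreducible summands of $W$. So we may assume that $W$ is irreducible. The algebra $V$ is a finite direct sum of simple regular VOAs. Only one of them acts nontrivially on $W$, and $F$ kills the others. So we may assume that $V$ is simple. By Proposition \ref{nonzero}, we may assume that $F$ has degree zero. Proposition \ref{dual} provides $X$ and $\Y$, and Proposition \ref{Svv} gives $S_{VV}\ne0$. Now apply Proposition \ref{key} with $M=V$.

In general, $t=D-L(-1)$ is a module endomorphism of $W$. By \eqref{Fomega}, $tF_1$ is a zero mode for every derivation $F_1$. Write $W=\bigoplus_MM\otimes T_M$, where the $T_M$ are $\C[t]$-modules. As before, we may assume that they are finitely generated. Decomposing them, we may assume that $W=M\otimes T$, where $T$ is $\C[t]$ or $\C[t]/(t-\mu)^n$.

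If $t$ is invertible on $T$, then $F=t(t^{-1}F)$ is a zero mode. Otherwise, apply the first case to $W/tW$. After subtracting a zero mode, we have $F(V)\subseteq tW$. If $T=\C[t]$, then $F=tF_1$ for a derivation $F_1$. If $T=\C[t]/(t^n)$, we conclude by induction on $n$.
\end{proof}

\section{First cohomologies with coefficients in bimodules}

In this section we show that Theorem \ref{main} does not extend to bimodules whose two actions differ, and we identify the extra derivations in our examples.

\subsection{Counterexamples}\label{counter}

We recall the setting of \cite{HQ}. A bimodule is a lower-bounded graded space $W$ with an operator $D$, a left action $Y_W^L$ and a right action $Y_W^R$. These satisfy grading, translation, rationality, associativity and pole-order conditions. A derivation is a grading-preserving map with
$$F(Y(u,x)v)=Y_W^L(u,x)F(v)+Y_W^R(F(u),x)v.$$
An inner derivation is the value at $x=0$ of
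$$v\mapsto Y_W^L(v,x)w-e^{xD}Y_W^R(w,-x)v,\qquad w\in W_{[0]},\ Dw=0.$$
A zero-mode derivation is a map $v\mapsto\Res_xY_W^R(w,x)v$, where $w\in W_{[1]}$ satisfies a further condition that we will not need. The conjectured equality says that every derivation is the sum of an inner derivation and a zero-mode derivation.

\begin{prop}\label{example}
Let $V$ be any VOA. Let $\delta:V\to V$ be a derivation of degree $k$ such that $Y(\delta u,x)\delta v\ne0$ for some $u,v\in V$. Give $\varepsilon$ weight $-k$, and put
$$U=V\otimes\C[\varepsilon]/(\varepsilon^3),\qquad W=\varepsilon V\oplus\varepsilon^2V,$$
$$Y_W^L(v,x)w=Y_U(e^{\varepsilon\delta}v,x)w,\qquad Y_W^R(w,x)v=Y_U(w,x)v,\qquad D=L(-1).$$
Then $W$ is a grading-restricted bimodule, and
$$F=e^{\varepsilon\delta}-1=\varepsilon\delta+\tfrac12\varepsilon^2\delta^2$$
is a derivation that is not the sum of an inner derivation and a zero-mode derivation.
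\end{prop}

\begin{proof}
The space $W$ is an ideal of the grading-restricted vertex algebra $U$. The inclusion and $g=e^{\varepsilon\delta}$ are grading-preserving homomorphisms $V\to U$. So all the bimodule axioms are inherited from $U$. The map $F$ is a derivation because
$$Y_U(gu,x)gv-Y_U(u,x)v=Y_U(gu,x)(gv-v)+Y_U(gu-u,x)v.$$

Let $w=\varepsilon a+\varepsilon^2b$. The coefficient of $\varepsilon^2$ in $\Res_xY_W^R(w,x)$ is $b_0$, which is a derivation of $V$. If $Dw=0$, then $a$ is vacuum-like, so $a_{-1}$ commutes with all vertex operators. The inner derivation defined by $w$ is then $\varepsilon^2a_{-1}\delta$, and $a_{-1}\delta$ is again a derivation of $V$.

If $F$ were a sum of the stated kind, $\delta^2$ would therefore be a derivation of $V$. But
$$\delta^2Y(u,x)v-Y(\delta^2u,x)v-Y(u,x)\delta^2v=2Y(\delta u,x)\delta v,$$
which is not identically zero.
\end{proof}

\begin{thm}\label{false}
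The conjecture of Huang and Qi is false for bimodules.
\begin{enumerate}
\item For every VOA with $\omega\ne0$, the conjectured equality fails for a grading-restricted $\Z$-graded bimodule.
\item Suppose that $V$ is simple and $\N$-graded, and that $a_0\ne0$ for some $a\in V_{(1)}$. Then it fails for a bimodule that is $\N$-graded by $L(0)$ and has lowest weight $0$. This applies to $L_{\hat{\mathfrak g}}(l,0)$ for $\mathfrak g$ simple and $l\in\Z_+$, and to the VOA of any nonzero positive definite even lattice.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), take $\delta=L(-1)$. Then $(\delta\omega)_2\,\delta\omega=-6L(-1)\omega$. This is nonzero by (K1), since $\omega_1\omega=2\omega\ne0$.

For (2), take $\delta=a_0$. In a simple VOA, $Y(u,x)v\ne0$ whenever $u$ and $v$ are nonzero \cite[Section 4.5]{LL}. The listed algebras are regular by \cite{DLM1}.
\end{proof}

\subsection{Conjugacy of homomorphisms}

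The derivation in Proposition \ref{example} is the difference of two homomorphisms that agree modulo a nilpotent ideal. For regular $V$, every such difference comes from the exponential of a zero mode. This is an analogue of Malcev's conjugacy theorem.

For an ideal $I$ of a vertex algebra, put $I^1=I$, and let $I^{k+1}$ be the span of the vectors $a_nb$ with $a\in I$, $b\in I^k$ and $n\in\Z$. These are ideals. We call $I$ nilpotent if some $I^k$ is zero.

\begin{thm}\label{malcev}
Let $V$ be a regular VOA, $U$ a vertex algebra, and $I$ a nilpotent ideal of $U$. If two vertex algebra homomorphisms $\varphi_1,\varphi_2:V\to U$ agree modulo $I$, then $\varphi_2=e^{a_0}\varphi_1$ for some $a\in I$.
\end{thm}

\begin{proof}
Suppose that $\varphi_2\equiv e^{a_0}\varphi_1$ modulo $I^k$ for some $a\in I$. This holds for $k=1$ with $a=0$. The quotient $I^k/I^{k+1}$ is a $U/I$-module, hence a weak $V$-module with the translation operator induced from $U$. The difference $\varphi_2-e^{a_0}\varphi_1$ defines a derivation into it.

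By Theorem \ref{main}, this difference is congruent to $b_0\varphi_1$ modulo $I^{k+1}$ for some $b\in I^k$. Since $b_0I$ and $a_0I^k$ lie in $I^{k+1}$, we have $e^{(a+b)_0}\equiv e^{a_0}+b_0$ modulo $I^{k+1}$. So $\varphi_2\equiv e^{(a+b)_0}\varphi_1$ modulo $I^{k+1}$, and we conclude by induction.
\end{proof}

\section{Summary and Remarks}

If a grading-preserving derivation equals $w_0$, it is also the zero mode of the weight-one component of $w$. Theorem \ref{main} therefore gives the following.

\begin{thm}
Let $V$ be a regular VOA, and let $W$ be a weak $V$-module with any grading. Then
$$H^1(V,W)=Z^1(V,W)\simeq W_{[1]}\big/\big(L(-1)W_{[0]}+W_{[1]}\cap\ker L(-1)\big).$$
In particular, if $W$ is irreducible and is not isomorphic to a summand of $V$ as an ungraded module, then $\dim H^1(V,W)=\dim W_{[1]}-\dim W_{[0]}$.
\end{thm}

\begin{rema}
The theorem contains the three cases of \cite{Q1}, and removes the bound $-3$ imposed there for minimal models. Let $W=L(c,h)$ be an irreducible module for a minimal model, graded by $L(0)$, with $h$ a negative integer. It agrees with the Verma module in weights at most $1$ (see \cite[Section 4]{Q1}). Hence
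$$\dim H^1(V,W)=\mathrm p(1-h)-\mathrm p(-h),$$
where $\mathrm p$ is the partition function. For $h=-1,-2,-3$ this gives $1,1,2$, in agreement with the computations in \cite{Q1}.

Rational $C_2$-cofinite VOAs of CFT type are regular \cite{ABD}. So the theorem also contains the isomorphism between $V_{(1)}$ and the derivation algebra proved in \cite{Ha2}.
\end{rema}

\begin{rema}
By Theorem \ref{false}, the hypothesis of the complete reducibility criterion in \cite{HQ} should not be imposed on all $\Z$-graded bimodules. The proof of that criterion uses only particular bimodules, built from pairs of left modules (see \cite[Section 3.6]{Q2}), and is not affected.
\end{rema}

\begin{rema}
The bimodules in Proposition \ref{example} are not completely reducible. We have not decided whether the conjectured equality holds for irreducible bimodules whose two actions differ, or for all $\N$-graded bimodules when $V_{(1)}=0$. Our proof also uses $C_2$-cofiniteness throughout, so it does not apply to rational VOAs that are not known to be regular.
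\end{rema}

\end{document}
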